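\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\def\nt{|\hspace{-0.7pt}|\hspace{-0.7pt}|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\dv}{{\rm div}\,}
\newcommand{\dvp}{{\rm div}'}
\newcommand{\tdv}{\widetilde{\rm div}\,}
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\begin{center}
{\LARGE \bf A short proof of the basic a priori estimate}\\[6pt]
{\LARGE \bf for the linearized plasma-vacuum interface}\\[6pt]
{\LARGE \bf problem in ideal compressible MHD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{7mm}
\centerline{\bf \large Abstract}
\noindent We give a short, self-contained proof of Trakhinin's a priori estimate in $H^1_*$ for the linearized plasma-vacuum interface problem with variable coefficients and non-collinear magnetic fields. The vacuum equations and the pressure balance are combined into one weak identity with a symmetric matrix, which comes from the second variation of the vacuum magnetic energy. By this symmetry, the whole boundary term of the energy method is a time derivative up to harmless errors. The interior source term is measured in $H^1$ instead of $H^2_*$.

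\section{Introduction}

Smooth flows of an ideal compressible plasma obey the equations of magnetohydrodynamics (MHD)
\begin{equation}
\left\{
\begin{array}{ll}
\dfrac{1}{\rho c^2}\dfrac{{\rm d}p}{{\rm d}t}+\dv v=0,\quad &
\rho\dfrac{{\rm d}v}{{\rm d}t}-(H,\nabla)H+\nabla q=0,\\[9pt]
\dfrac{{\rm d}H}{{\rm d}t}-(H,\nabla)v+H\,\dv v=0,\quad & \dfrac{{\rm d}S}{{\rm d}t}=0,
\end{array}\right.
\label{mhd}
\end{equation}
with the constraint $\dv H=0$. Here $p$, $v$, $H$, $S$ are the pressure, velocity, magnetic field and entropy, $q=p+\frac12|H|^2$, and ${\rm d}/{\rm d}t=\partial_t+(v,\nabla)$. The density $\rho$ is a smooth function of $(p,S)$, and $c^2=1/\rho_p$. For $U=(p,v,H,S)$ this is a symmetric system
\[
A_0(U)\partial_tU+\sum_{i=1}^3A_i(U)\partial_iU=0,\qquad
A_0={\rm diag}\,\bigl(1/(\rho c^2),\rho,\rho,\rho,1,1,1,1\bigr),
\]
and it is hyperbolic when $\rho>0$ and $\rho_p>0$.

Let the plasma fill the region $x_1>\varphi(t,x')$, where $x'=(x_2,x_3)$. On the other side is a vacuum, whose magnetic field satisfies $\nabla\times\cH=0$ and $\dv\cH=0$. The interface moves with the plasma, both fields are tangent to it, and $q=\frac12|\cH|^2$ on it.

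Trakhinin \cite{T10} linearized this problem about a non-stationary state in which $H$ and $\cH$ are not collinear on the interface (the ``purely MHD'' case). His main theorem is an a priori estimate in the anisotropic space $H^1_*$. Its proof expands the boundary term of the energy method and treats the resulting integrals one by one. Secchi and Trakhinin \cite{ST13} refined the estimate and constructed solutions through a hyperbolic regularization of the vacuum system, and then solved the nonlinear problem \cite{ST14}. Another existence proof for the linearized problem is in \cite{STW23}. Collinear fields, surface tension and relativistic plasmas are studied in \cite{T16}, \cite{TW22} and \cite{STW26}, respectively. The last paper also uses a cancellation to reduce a boundary term to an integral at a fixed time.

In our proof the boundary term is never expanded. We extend the front into the vacuum and collect the first derivatives of this extension and of the vacuum potential, together with the extension itself, in a vector $X$. The perturbed total pressure then satisfies
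\[
\int_{\rm vacuum}(\cM X,Y)\dd x=\int_{\rm interface} q\,\Theta\dd x'
\]
for test vectors $Y$ of the same form with front $\Theta$, and the matrix $\cM$ is \emph{symmetric}. We differentiate this identity once and insert one test vector. The same computation serves for time and space derivatives. No regularization and no preliminary $L_2$ estimate are needed.

Several ingredients are borrowed. The use of a scalar potential, the separation of the noncharacteristic unknowns, the two magnetic constraints and the resolution of the boundary conditions for the gradient of the front are as in \cite{T10,T09}. We prove what we need of them. The symmetry of the second variation underlies the energy principle of Bernstein, Frieman, Kruskal and Kulsrud \cite{BFKK}, and second variations guide the interface energies of Shatah and Zeng \cite{SZ}. Extensions of the front that gain half a derivative are used in \cite{Lannes,ST13,ST14}. Our contribution is the weak identity above and the proof built on it.

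Section 2 states the linearized problem and the theorem. Section 3 establishes three properties of solutions, Section 4 deduces the theorem from them, and Section 5 contains final remarks.

\section{Linearized problem and main result}

\subsection{Reduction to a fixed domain}

Let $x_1=\hat\varphi(t,x')$ be the unperturbed interface. We straighten it by taking $x_1-\hat\varphi$ as the new first coordinate. The plasma and the vacuum then occupy $\R^3_\pm=\{\pm x_1>0\}$, and we put
\[
\Omega_T^\pm=(-\infty,T]\times\R^3_\pm,\qquad
\partial\Omega_T=(-\infty,T]\times\{x_1=0\}\times\R^2 .
\]
For a vector $z$ we write $z'=(z_2,z_3)$ and $z_N=(z,N)$, where $N=(1,-\nabla'\hat\varphi)$ and $\nabla'=(\partial_2,\partial_3)$. The physical derivatives become the commuting operators
\[
\tilde\partial_t=\partial_t-(\partial_t\hat\varphi)\partial_1,\qquad
\tn=(\tilde\partial_1,\tilde\partial_2,\tilde\partial_3)=N\partial_1+(0,\nabla').
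\]
In particular, $\tilde\partial_1=\partial_1$, $(z,\tn)=z_N\partial_1+(z',\nabla')$ and $\tdv z=\partial_1z_N+\dvp z'$.

\subsection{Basic state}

The basic state $(\widehat U,\hH,\hat\varphi)$ is sufficiently smooth, and
\begin{equation}
\|(\widehat U,\partial_1\widehat U)\|_{W^2_\infty(\Omega_T^+)}+\|\hH\|_{W^2_\infty(\Omega_T^-)}+\|\hat\varphi\|_{W^3_\infty(\partial\Omega_T)}\le K.
\label{K}
\end{equation}
The hyperbolicity conditions hold uniformly, and
\begin{gather}
\partial_t\hat\varphi=\hat v_N,\qquad \widehat H_N=\hH_N=0\qquad\mbox{on }\partial\Omega_T,\label{b1}\\
\tn\times\hH=0,\qquad \tdv\hH=0\qquad\mbox{in }\Omega_T^-,\label{b2}\\
\bigl(\tilde\partial_t+(\hat v,\tn)\bigr)\widehat H-(\widehat H,\tn)\hat v+\widehat H\,\tdv\hat v=0,\qquad \tdv\widehat H=0\qquad\mbox{in }\Omega_T^+.\label{b3}
\end{gather}
These are assumptions (22)--(27) of \cite{T10}.

\subsection{Linearized problem}

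From now on $U=(p,v,H,S)$ and $\cH$ denote the perturbations in the form of Alinhac's good unknowns (they carry dots in \cite{T10}). The perturbation of the front is $\varphi$, and $q=p+(\widehat H,H)$. Problem (34)--(38) of \cite{T10} is
\begin{align}
&\widehat A_0\partial_tU+\sum_{i=1}^3\widehat A_i\partial_iU+\widehat{\mathcal C}U=f&&\mbox{in }\Omega_T^+,\label{p1}\\
&\tn\times\cH=0,\qquad\tdv\cH=0&&\mbox{in }\Omega_T^-,\label{p2}\\
&D\varphi-a\varphi=v_N+g_1,\qquad \cH_N=\dvp(\varphi\hH')&&\mbox{on }\partial\Omega_T,\label{p3}\\
&q=(\hH,\cH)-[\partial_1\hat q]\varphi+g_2&&\mbox{on }\partial\Omega_T,\label{p4}
\end{align}
where the solution and the data $f$, $g=(g_1,g_2)$ vanish for $t<0$. The left-hand side of \eqref{p1} is the linearization of $A_0(U)\tilde\partial_tU+\sum_iA_i(U)\tilde\partial_iU$ at $\widehat U$, with $\hat\varphi$ held fixed. Further,
\[
D=\partial_t+(\hat v',\nabla'),\quad a=\partial_1\hat v_N,\quad b=\partial_1\hat q,\quad [\partial_1\hat q]=b-(\hH,\partial_1\hH),
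\]
with all coefficients taken at $x_1=0$ and $\hat q=\hat p+\frac12|\widehat H|^2$. By \eqref{K}, the functions $a$, $b$ and the coefficients of $D$ are bounded in $W^2_\infty$. We extend them to the vacuum as functions independent of $x_1$.

\subsection{Basic a priori estimate}

Fix a smooth nondecreasing function $\sigma(x_1)$ that equals $x_1$ near $0$ and $1$ for large $x_1$. Put $Z_0=\partial_t$, $Z_1=\sigma\partial_1$, $Z_2=\partial_2$, $Z_3=\partial_3$. The norm of $H^m_*(\Omega_T^+)$ is given by
\[
[u]^2_{m,*,T}=\sum_{|\beta|+2l\le m}\|Z_0^{\beta_0}\cdots Z_3^{\beta_3}\partial_1^lu\|^2_{L_2(\Omega_T^+)}.
\]
As in \cite{T10}, we consider sufficiently smooth solutions, whose derivatives that occur below are square integrable.

\begin{theorem}\label{main}
Suppose that the basic state satisfies \eqref{K}--\eqref{b3} and
\begin{equation}
|\widehat H_2\hH_3-\widehat H_3\hH_2|\ge\epsilon_1>0\qquad\mbox{on }\partial\Omega_T.
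\label{nc}
\end{equation}
Then sufficiently smooth solutions of \eqref{p1}--\eqref{p4} satisfy
\begin{equation}
[U]_{1,*,T}+\|\cH\|_{H^1(\Omega_T^-)}+\|\varphi\|_{H^1(\partial\Omega_T)}
\le C\bigl\{\|f\|_{H^1(\Omega_T^+)}+\|g\|_{H^2(\partial\Omega_T)}\bigr\},
\label{est}
\end{equation}
where $C$ depends only on $K$, $T$, $\epsilon_1$ and the hyperbolicity bounds.
\end{theorem}

Since $\|f\|_{H^1(\Omega_T^+)}\le[f]_{2,*,T}$, this contains the main theorem of \cite{T10} (Theorem 2.2, estimate (42)). Two remarks complete the comparison.

\begin{remark}
In \cite{T10} both regions are mapped onto $\R^3_+$ by means of $\pm x_1+\chi(\pm x_1)\hat\varphi$, where $\chi$ is a cut-off function, $\chi=1$ on $[-1,1]$, $|\chi'|<1/2$ and $|\hat\varphi|<1$. One passes to our coordinates by $x_1\mapsto\pm x_1+(\chi(\pm x_1)-1)\hat\varphi$. This map equals $\pm x_1$ for $x_1\le1$. Its $x_1$-derivative has modulus at least $1/2$, and its derivatives of orders one to three are bounded in terms of $K$. Hence the norms in \eqref{K} and \eqref{est} change only to equivalent ones.
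\end{remark}

\begin{remark}\label{sign}
The coefficient $[\partial_1\hat q]$ in \eqref{p4} is the one produced by the linearization, and it agrees with \cite{ST13,T16,TW22}. In \cite{T10} the vacuum is reflected, so the same coefficient reads $\partial_1\hat q+(\hH,\partial_1\hH)$ there, as one sees by inserting (29) of that paper into its pressure condition. The minus sign printed after its formula (32) is a slip.

Our proof also applies with the printed sign, because it uses nothing about $b$ except its $W^2_\infty$ norm. One replaces $b$ by $b+2(\hH,\partial_1\hH)$. For that variant $C$ also depends on the $W^2_\infty$ norm of the trace of $(\hH,\partial_1\hH)$, and we do not claim a bound in terms of $K$ alone. The proof in \cite{T10} uses this norm too, when it differentiates $[\partial_1\hat q]$ twice to estimate its integral $J_1$.
\end{remark}

\section{Properties of the linearized problem}

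Take $\chi\in C_0^\infty(\R)$ with $\chi(0)=1$ and subtract $\chi(x_1)(g_2,-g_1,0,\dots,0)$ from $U$. This removes $g$ and changes $f$ by a term whose $H^1$ norm is at most $C\|g\|_{H^2}$. So we assume from now on that $g=0$, and we put $F=\|f\|_{H^1(\Omega_T^+)}$.

At a fixed time $t\in[0,T]$, we denote by $\|\cdot\|$ the $L_2$ norm on the relevant half-space and by $|\cdot|_s$ the $H^s(\R^2)$ norm on $x_1=0$. Note that $\|f(t)\|\le F$. The letter $Z$ without an index stands for any of $\partial_t,\partial_2,\partial_3$. Constants, including those in $O(\cdot)$, are as in Theorem \ref{main}.

\subsection{Plasma region}

Set
\[
u=(v_N,v'),\quad h=(H_N,H'),\quad \hat h=(\widehat H_N,\widehat H'),\quad w=(\hat v_N-\partial_t\hat\varphi,\hat v'),
\]
so that $w_1=\hat h_1=0$ at $x_1=0$. Let $V=(q,u,h,S)$ and $\nt V\nt=\|V\|+\sum_{\alpha=0}^3\|Z_\alpha V\|$.

\begin{proposition}\label{hyp}
We have $\|\partial_1v_N\|\le C(\nt V\nt+F)$ and, for some $c_0>0$,
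\begin{equation}
c_0\sum_{\alpha=0}^3\|Z_\alpha V\|^2\le2\sum_Z\int_0^t\!\!\int_{\R^2}Zq\,Zv_N\dd x'\dd s+C\Bigl(F^2+\int_0^t\nt V\nt^2\dd s\Bigr).
\label{en}
\end{equation}
\end{proposition}

\begin{proof}
We have $U=JV$ with $J$ and $J^{-1}$ bounded in $W^2_\infty$. From \eqref{mhd},
\[
(\widehat A_1U,U)=2qv_N+w_1(\widehat A_0U,U)-2\hat h_1(v,H).
\]
The functions $w_1,\hat h_1\in W^2_\infty$ vanish at $x_1=0$, so $w_1/\sigma$ and $\hat h_1/\sigma$ are bounded in $W^1_\infty$. Multiplying \eqref{p1} by $J^{\sf T}$ therefore gives
\begin{equation}
\mathcal E\partial_1V+\sum_{\alpha=0}^3\mathcal A_\alpha Z_\alpha V+\mathcal A_4V=J^{\sf T}f .
\label{sys}
\end{equation}
Here $\mathcal E$ is the constant symmetric matrix with $(\mathcal EV,V)=2qv_N$. All the coefficients are bounded in $W^1_\infty$, the matrices $\mathcal A_0,\dots,\mathcal A_3$ are symmetric, and $\mathcal A_0$ is uniformly positive. Thus $\|\mathcal E\partial_1V\|\le C(\nt V\nt+F)$, which gives the first claim.

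The $Z_\alpha$ commute with each other and with $\partial_1$, except that $[\partial_1,Z_1]=\sigma'\partial_1$. Hence $Z_\alpha V$ solves \eqref{sys} with a right-hand side of norm at most $C(\nt V\nt+F+\|Z_\alpha f\|)$. Multiplying by $2Z_\alpha V$ and integrating gives \eqref{en}. There is no boundary term for $\alpha=1$, since $\sigma(0)=0$.
\end{proof}

\begin{proposition}\label{con}
Let $R=H_N-\dvp(\varphi\widehat H')$ on $x_1=0$. Then $\|\dv h\|+|R|_{1/2}\le CF$.
\end{proposition}

\begin{proof}
Put $\mathcal Lz=\partial_tz+(w,\nabla)z-(z,\nabla)w+z\,\dv w$. Let $\mathcal L'$ be the same operator on the plane $x_1=0$, formed with $w'$ and $\nabla'$. In any dimension,
\begin{equation}
\dv\mathcal Lz=\partial_t\dv z+\dv(w\,\dv z).
\label{lie}
\end{equation}
The induction equation is built from a commutator of vector fields and a divergence, so it keeps its form under our volume-preserving straightening. Thus \eqref{b3} and the rows of \eqref{p1} for $H$ give
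\begin{equation}
\mathcal L\hat h=0,\qquad \mathcal Lh=\nabla\times(u\times\hat h)+\bar f,
\label{ind}
\end{equation}
where $\bar f=(f_5-f_6\partial_2\hat\varphi-f_7\partial_3\hat\varphi,f_6,f_7)$. By \eqref{lie}, $r=\dv h$ solves $\partial_tr+\dv(wr)=\dv\bar f$. Since $w_1=0$ at $x_1=0$, the $L_2$ estimate for this equation gives $\|r\|\le CF$.

At $x_1=0$ we have $w_1=\hat h_1=0$ and $\partial_1w_1=a$. The tangential part of the first equation in \eqref{ind} and the normal part of the second become
\[
\mathcal L'\widehat H'=-a\widehat H',\qquad
\partial_tH_N+\dvp(w'H_N)=\dvp(v_N\widehat H')+\bar f_1 .
\]
Hence $\mathcal L'(\varphi\widehat H')=(D\varphi-a\varphi)\widehat H'=v_N\widehat H'$. Applying \eqref{lie} in the plane and subtracting, we get $\partial_tR+\dvp(w'R)=\bar f_1$. As $w'\in W^2_\infty$, the evolution operator of this transport equation is bounded on $L_2(\R^2)$ and on $H^1(\R^2)$, hence on $H^{1/2}(\R^2)$. Duhamel's formula and the trace theorem give $|R|_{1/2}\le C\int_0^t|\bar f_1|_{1/2}\dd s\le CF$.
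\end{proof}

\subsection{Vacuum region}

Extend the front to $x_1<0$ by $\Psi=\exp\bigl(x_1(1-\partial_2^2-\partial_3^2)^{1/2}\bigr)\varphi$. By Plancherel's theorem,
\begin{equation}
\|\Psi\|_{H^1(\R^3_-)}=|\varphi|_{1/2},\qquad\|\Psi\|\le|\varphi|_{-1/2},
\label{ext}
\end{equation}
and the same holds for $Z\Psi$ and $Z\varphi$.

For functions $\eta,\Theta$ on $\R^3_-$ we write $j(\eta,\Theta)=(\nabla\eta,\nabla\Theta,\Theta)\in\R^7$. For $Y=j(\eta,\Theta)$ put
\[
k(Y)=\tn\eta-\hH_1\tn\Theta,\qquad m(Y)=\hH\,\partial_1\Theta-e_1(\hH,\tn\Theta),
\]
where $e_1=(1,0,0)$. Define the symmetric $7\times7$ matrix $\cM(t,x)$ by
\begin{equation}
(\cM Y,Y)=|k(Y)|^2+2\bigl(k(Y),m(Y)\bigr)-2b\,\Theta\,\partial_1\Theta .
\label{M}
\end{equation}
Its entries are polynomials in $\hH$, $\nabla'\hat\varphi$ and $b$, so $\|\cM\|_{W^2_\infty}\le C$.

Although we do not use it, the origin of \eqref{M} is simple. Perturb the vacuum potential by $\eta$ and displace the points by $\Theta e_1$. Twice the magnetic energy density becomes
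\[
(1+\partial_1\Theta)\Bigl|\hH+\tn\eta-\frac{\hH_1+\partial_1\eta}{1+\partial_1\Theta}\tn\Theta\Bigr|^2,
\]
and the quadratic part of this expression is $|k|^2+2(k,m)$.

By \eqref{p2} there is a function $\xi$ with $\cH=\tn(\xi-\hH_1\Psi)$. We set $X=j(\xi,\Psi)$. Since $\tn\hH_1=\partial_1\hH$ by \eqref{b2},
\begin{equation}
k(X)=\cH+\Psi\,\partial_1\hH .
\label{k}
\end{equation}
Thus $k(X)$ is the perturbation of the vacuum field before the passage to the good unknown.

\begin{proposition}\label{vac}
For every $Y=j(\eta,\Theta)\in L_2(\R^3_-)$,
\begin{equation}
\int_{\R^3_-}(\cM X,Y)\dd x=\int_{\R^2}q\,\Theta\dd x',\qquad
\int_{\R^3_-}\bigl(Z(\cM X),Y\bigr)\dd x=\int_{\R^2}Zq\,\Theta\dd x' .
\label{weak}
\end{equation}
\end{proposition}

\begin{proof}
Write $k=k(X)$ and $m=m(X)$. Polarizing \eqref{M}, we find
\begin{gather*}
(\cM X,Y)=(k+m,\tn\eta)+(\tau,\tn\Theta)-\partial_1(b\Psi\Theta),\\
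\tau=(\hH,k)e_1-k_1\hH-\hH_1(k+m).
\end{gather*}
By \eqref{k} and \eqref{b2}, $\tdv k=(\partial_1\hH,\tn\Psi)=-\tdv m$. At $x_1=0$ we have $\hH_N=0$ and $\partial_1\hH_N=-\dvp\hH'$, so \eqref{p3} gives $k_N=(\hH',\nabla'\varphi)=-m_N$. Hence $k+m$ is divergence free, with zero normal trace.

It follows that $\tau_N=(\hH,k)$ at $x_1=0$, and that
\[
\tdv\tau=(\hH,\partial_1k-\tn k_1)-(\partial_1\hH,m).
\]
This vanishes, because $k=\tn\xi-\hH_1\tn\Psi$ gives $\partial_1k-\tn k_1=\partial_1\Psi\,\partial_1\hH-\partial_1\hH_1\tn\Psi$.

For smooth $\eta,\Theta$ with bounded support, Green's formula now yields
\[
\int_{\R^3_-}(\cM X,Y)\dd x=\int_{\R^2}\bigl\{(\hH,k)-b\varphi\bigr\}\Theta\dd x'.
\]
The expression in braces equals $q$, by \eqref{k} and \eqref{p4}. To obtain the second identity, differentiate in $t$ with $Y$ fixed if $Z=\partial_t$, and otherwise replace $Y$ by $-ZY$ and integrate by parts. Both identities extend to all $Y=j(\eta,\Theta)\in L_2$ by density.
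\end{proof}

\section{``Purely MHD'' case: proof of Theorem \ref{main}}

We use three functions of time: a lower-order norm, the full norm and the energy,
\begin{gather*}
L=\|V\|+\|X\|,\qquad I=\nt V\nt+\|X\|+\sum_Z\|ZX\|+F,\\
E=\sum_{\alpha=0}^3\|Z_\alpha V\|+\sum_Z\|k(ZX)\|.
\end{gather*}
Here $ZX=j(Z\xi,Z\Psi)$. Clearly $L\le I$ and $E\le CI$. Since $V$ and $X$ vanish in the past and $I$ controls their time derivatives,
\begin{equation}
L^2\le C\int_0^tI^2\dd s .
\label{low}
\end{equation}

\begin{proposition}\label{front}
We have $I+\|\cH\|_{H^1(\R^3_-)}+\|\partial_t\cH\|\le C(E+L+F)$.
\end{proposition}

\begin{proof}
By \eqref{k}, $\|\cH\|\le CL$ and
\begin{equation}
Z\cH=k(ZX)-Z\Psi\,\partial_1\hH+O(|X|).
\label{ZH}
\end{equation}
Since $\|\nabla'\Psi\|\le L$, this gives $\|\nabla'\cH\|\le C(E+L)$. System \eqref{p2} expresses $(N,\partial_1\cH)$ and $N\times\partial_1\cH$ through $\nabla'\cH$, so $\|\cH\|_{H^1}\le C(E+L)$. Propositions \ref{hyp} and \ref{con} bound $\partial_1v_N$ and $\partial_1H_N=\dv h-\dvp H'$. By the trace theorem and \eqref{ext},
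\[
|v_N|_{1/2}+|H_N|_{1/2}+|\cH_N|_{1/2}+|R|_{1/2}+|\varphi|_{1/2}\le C(E+L+F).
\]
On the boundary we have
\begin{gather*}
(\widehat H',\nabla'\varphi)=H_N-R-\varphi\,\dvp\widehat H',\qquad
(\hH',\nabla'\varphi)=\cH_N-\varphi\,\dvp\hH',\\
D\varphi=v_N+a\varphi .
\end{gather*}
By \eqref{nc} this system can be solved for $(\partial_t\varphi,\nabla'\varphi)$, with coefficients bounded in $W^1_\infty$. Multiplication by such coefficients is bounded on $H^{1/2}$. Therefore $\|Z\Psi\|_{H^1}=|Z\varphi|_{1/2}\le C(E+L+F)$. The same bound follows for $\tn Z\xi=k(ZX)+\hH_1\tn Z\Psi$, hence for $ZX$, and by \eqref{ZH} for $\partial_t\cH$.
\end{proof}

\begin{proposition}\label{bdry}
For each $Z$,
\[
2\int_0^t\!\!\int_{\R^2}Zq\,Zv_N\dd x'\dd s=-\|k(ZX)\|^2+O\Bigl(L^{1/2}I^{3/2}+\int_0^tI^2\dd s\Bigr).
\]
\end{proposition}

\begin{proof}
In the second identity \eqref{weak} take $Y=Zj(D\xi,D\Psi-a\Psi)$. By \eqref{p3}, the corresponding $\Theta$ equals $Zv_N$ on the boundary. Also $j(D\xi,D\Psi-a\Psi)=DX+\mathcal BX$ with a matrix $\mathcal B$ bounded in $W^1_\infty$, so $\|Y-DZX\|\le CI$. Thus
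\[
2\int_{\R^2}Zq\,Zv_N\dd x'=2\int_{\R^3_-}\bigl(\cM ZX+(Z\cM)X,\,DZX\bigr)\dd x+O(I^2).
\]
Because $\cM$ is symmetric, twice the integrand on the right equals
\[
D\bigl\{(\cM ZX,ZX)+2((Z\cM)X,ZX)\bigr\}-((D\cM)ZX,ZX)-2\bigl(D((Z\cM)X),ZX\bigr).
\]
The last two terms have integrals $O(I^2)$, since $\cM\in W^2_\infty$. The field $D$ is tangent to the boundary, so integration in space and time gives
\begin{equation}
2\int_0^t\!\!\int_{\R^2}Zq\,Zv_N\dd x'\dd s=\int_{\R^3_-}(\cM ZX,ZX)\dd x+O\Bigl(LI+\int_0^tI^2\dd s\Bigr).
\label{main1}
\end{equation}

It remains to evaluate the integral on the right. Now let $k=k(ZX)$ and $m=m(ZX)$. Then $k=\tn\eta+Z\Psi\,\partial_1\hH$ with $\eta=Z\xi-\hH_1Z\Psi$, and \eqref{M} gives
\begin{align*}
(\cM ZX,ZX)&=-|k|^2+2(k+m,k)-2b\,Z\Psi\,\partial_1Z\Psi\\
&=-|k|^2+2(k+m,\tn\eta)+O(|Z\Psi|\,|ZX|).
\end{align*}
For $Y=j(\eta,0)$ we have $(k+m,\tn\eta)=(\cM ZX,Y)$ and $\|Y\|\le CI$. By \eqref{weak}, the integral of this term equals $-\int((Z\cM)X,Y)\dd x=O(LI)$. Hence
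\begin{equation}
\int_{\R^3_-}(\cM ZX,ZX)\dd x=-\|k(ZX)\|^2+O\bigl(LI+\|Z\Psi\|I\bigr).
\label{main2}
\end{equation}

Finally, $\|Z\Psi\|\le C(LI)^{1/2}$. This is clear for $Z=\partial_2,\partial_3$. For $Z=\partial_t$, it follows from \eqref{ext}, \eqref{p3} and Proposition \ref{hyp}:
\[
\|\partial_t\Psi\|\le|\partial_t\varphi|_{-1/2}\le|v_N|_0+C|\varphi|_{1/2},\qquad
|v_N|_0^2\le2\|v_N\|\,\|\partial_1v_N\|\le CLI .
\]
The claim now follows from \eqref{main1} and \eqref{main2}.
\end{proof}

We can now finish the proof of the theorem. Inequality \eqref{en} and Proposition \ref{bdry} bound $E^2$, and Proposition \ref{front} then gives
\[
I^2\le C\Bigl(L^{1/2}I^{3/2}+F^2+\int_0^tI^2\dd s\Bigr).
\]
By Young's inequality and \eqref{low}, $I^2\le C\bigl(F^2+\int_0^tI^2\dd s\bigr)$. Gronwall's lemma yields $I\le CF$ on $[0,T]$. Since $U=JV$, Proposition \ref{front} and \eqref{ext} show that
\[
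\nt U\nt+\|\cH\|_{H^1(\R^3_-)}+\|\partial_t\cH\|+|\varphi|_{1/2}+\sum_Z|Z\varphi|_{1/2}\le CF .
\]
Squaring and integrating in time, we obtain \eqref{est}. \qed

\section{Concluding remarks}

The non-collinearity condition was used only once, to recover $\nabla'\varphi$ in Proposition \ref{front}. The proof gives slightly more than \eqref{est}: for $g=0$ the bounds are uniform in time, and the first derivatives of the front lie in $H^{1/2}(\R^2)$.

The other result of \cite{T10}, its Theorem 2.1, is an $L_2$ estimate in the ``gas dynamical'' case $[\partial_1\hat q]>0$ with frozen coefficients. For completeness we give its argument in our notation. Freeze the coefficients at a point of the boundary, so that $\cH_N=(\hH',\nabla'\varphi)$. Remove $g$ as in Section 3, which changes $f$ by $O(\|g\|_{H^1})$ in $L_2$. Write $\cH=\tn\zeta$. The operator $P=D-a$ now has constant coefficients, and $v_N=P\varphi$. Hence
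\[
\int_{\R^2}(\hH,\cH)v_N\dd x'=\int_{\R^2}(\hH',\nabla'\zeta)P\varphi\dd x'=-\int_{\R^2}\zeta\,P\cH_N\dd x'=-\int_{\R^3_-}(\cH,P\cH)\dd x,
\]
and so
\[
-2\int_{\R^2}q\,v_N\dd x'=\Bigl(\frac{\rm d}{{\rm d}t}-2a\Bigr)\bigl(\|\cH\|^2+[\partial_1\hat q]\,|\varphi|_0^2\bigr).
\]
The $L_2$ energy identity for \eqref{sys} and Gronwall's lemma then bound the $L_2$ norms of $U$, $\cH$ and $\varphi$ by $C(\|f\|_{L_2}+\|g\|_{H^1})$.

We have not addressed the existence of solutions, for which see \cite{ST13,STW23}. Nor does our argument cover the ``gas dynamical'' case with variable coefficients: without \eqref{nc}, the energy need not control $\varphi$ in $H^{3/2}$, and this control is what bounds the errors in Proposition \ref{bdry}.

\end{document}
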